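\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\DeclareMathOperator{\Tr}{Tr}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\title{Strongly regular quantum graphs\\ with the parameters of the rook's graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Shrikhande, the $d\times d$ rook's graph is the only strongly regular graph with parameters $(d^2,2d-2,d-2,2)$, unless $d=4$.
Gromada (2024) defined strongly regular quantum graphs, and asked for one that is not quantum isomorphic to a classical graph.
We show that for every $d\geq 4$ there is such a quantum graph on the matrix algebra $M_d$ with the parameters of the rook's graph.
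Hence Shrikhande's theorem fails for quantum graphs in all these orders.
Moreover, if $d=4$ or $d\geq 5$ is squarefree, then this single parameter set has continuum many quantum isomorphism classes.
The examples are rank-one deformations of a pair of mutually unbiased bases.
\end{abstract}

\section{Introduction}
Let $\cX=\bigoplus_i M_{n_i}$ be a finite-dimensional $C^*$-algebra, with the trace $\psi=\sum_i n_i\Tr_i$ and the inner product $\psi(X^*Y)$.
Let $m\colon\cX\otimes\cX\to\cX$ be the multiplication.
The {\it Schur product} of linear operators $\Phi,\Phi'$ on $\cX$ is
\[
\Phi\bullet\Phi'=m(\Phi\otimes\Phi')m^\dagger .
\]
A pair $\cG=(\cX,\Phi)$ is a (simple) {\it quantum graph} if $\Phi$ is self-adjoint and $*$-preserving, $\Phi\bullet\Phi=\Phi$, and $\Phi\bullet\id=\id\bullet\Phi=0$ \cite{MRV,G24}.
If $\cX$ is commutative, then $\Phi$ is the adjacency matrix of a simple graph, and $\cG$ is called {\it classical}.
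Put $\mathsf{J}(X)=\psi(X)1$.
A quantum graph is {\it strongly regular} with parameters $(v,k,\lambda,\mu)$ if $\dim\cX=v$, $\Phi(1)=k1$, and
\[
\Phi^2=k\,\id+\lambda\Phi+\mu(\mathsf{J}-\id-\Phi).
\]
We say that it is of {\it type $L_2(d)$} if its parameters are $(d^2,2d-2,d-2,2)$.

The {\it rook's graph} has the cells of a $d\times d$ array as vertices, and two cells are adjacent if they share a row or a column.
Shrikhande \cite{S59} proved that it is the only classical graph of type $L_2(d)$ for $d\neq4$, and that there is exactly one more for $d=4$.
This is the reason why, for $d\ne 4$, a net of order $d$ that lacks two parallel classes extends to an affine plane.

Gromada \cite{G22} constructed a quantum graph of type $L_2(d)$ on $M_d$, which is quantum isomorphic to the rook's graph.
In \cite{G24} he introduced strongly regular quantum graphs, and posed the problem of finding one that is not quantum isomorphic to any classical graph.
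If the parameters may be non-integral, then an example is easy to give (Example~\ref{ex:anti}).
Exotic strongly regular quantum graphs have also been considered in connection with spin models \cite{BHV}, and we claim no priority for bare existence.
Our concern is the case where classical graphs with the given parameters exist and are classified, and we ask whether the classification survives up to quantum isomorphism.
For type $L_2(d)$ this is also the question behind the completion of $d-1$ mutually unbiased bases, the first case not covered by Weiner's theorem \cite{W13} (Remark~\ref{rem:mub}).

We show that the classification does not survive for any $d\geq4$.
For each such $d$, we construct a quantum graph of type $L_2(d)$ on $M_d$ that is not quantum isomorphic to any classical graph.
For $d=4$ and for all squarefree $d\geq5$, we show that there are continuum many quantum isomorphism classes of type $L_2(d)$.
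Thus a parameter set need not even determine a countable list, whereas classically the list is finite.
We do not know whether the second statement holds for the remaining $d$.

The sections are arranged as follows.
In Section~\ref{sec:qg}, we recall basic facts on quantum graphs and define a numerical invariant $\Delta$, which vanishes for the rook's graph.
In Section~\ref{sec:flat}, we prepare the matrices with entries of constant modulus that the construction needs.
In Section~\ref{sec:con}, we construct the quantum graphs.
In Section~\ref{sec:tr}, we compute a trace which shows that $\Delta\neq0$ for them.
In Section~\ref{sec:main}, we prove the main theorems.

\section{Quantum graphs and quantum isomorphisms}\label{sec:qg}
In this section, we collect the facts on quantum graphs that we use.
For $\cX=M_d$ we have $\psi=d\Tr$, and $m^\dagger(E_{ij})=d^{-1}\sum_kE_{ik}\otimes E_{kj}$ for the matrix units.
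The Schur product of $Y\mapsto dSYS^*$ and $Y\mapsto dTYT^*$ is therefore $Y\mapsto d\Tr(S^*T)SYT^*$.
This gives the following well-known description.

\begin{lemma}[\cite{MRV,G22}]\label{lem:edge}
Let $X_1,\ldots,X_k$ be traceless Hermitian matrices in $M_d$ with $\Tr(X_pX_q)=\delta_{pq}$.
Then $\Phi(Y)=d\sum_pX_pYX_p$ defines a quantum graph on $M_d$.
\end{lemma}

\begin{example}\label{ex:anti}
If the $X_p$ span the skew-symmetric matrices, then $\Phi(Y)=\frac d2(\Tr(Y)I-Y^T)$.
This quantum graph is strongly regular with $\lambda=\mu=d(d-2)/4$, which is not an integer for odd $d$.
\end{example}

Quantum graphs $(\cX,\Phi)$ and $(\cX',\Phi')$ are {\it quantum isomorphic} if there exist a non-zero unital complex $*$-algebra $\cB$ and a unital $*$-homomorphism $\rho\colon\cX\to\cX'\otimes\cB$ such that
\begin{enumerate}
\item the matrix of $\rho$ with respect to orthonormal bases is unitary over $\cB$,
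\item $\rho\Phi=(\Phi'\otimes\id)\rho$.
\end{enumerate}
This is the definition of \cite{BCE}.
The definition of \cite{MRV} is the case where $\cB$ is a matrix algebra, so our non-isomorphism results apply to it as well.

Let $\cG=(\cX,\Phi)$ be of type $L_2(d)$, and put $\tau=\psi/d^2$.
Let $W$ be the eigenspace of $\Phi$ for the eigenvalue $d-2$, and let $P$ be the orthogonal projection onto $W$.
For $X\in\cX$, define
\[
L_X\colon W\to W,\qquad Y\mapsto P(XY).
\]
We define a trilinear form on $W$ by
\[
\Omega(Y_1,Y_2,Y_3)=\Tr(L_{Y_1}L_{Y_2}L_{Y_3})-(d-3)\,\tau(Y_1Y_2Y_3).
\]
Let $\Delta(\cG)=\sum_{a,b,c}|\Omega(X_a,X_b,X_c)|^2$, where $\{X_a\}$ is any basis of $W$ that is orthonormal for $\tau(X^*Y)$.
The next lemma is an instance of the known principle that quantum isomorphisms preserve planar diagrams \cite{MRV,MR20}.
We include a direct proof.

\begin{lemma}\label{lem:inv}
Let $\cG$ be of type $L_2(d)$, and let $\cG'$ be quantum isomorphic to $\cG$.
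Then $\cG'$ is of type $L_2(d)$, and $\Delta(\cG')=\Delta(\cG)$.
\end{lemma}
\begin{proof}
By unitarity, $(\psi'\otimes\id)(\rho(X)^*\rho(Y))=\psi(X^*Y)1$.
Taking $X=1$, we obtain $(\psi'\otimes\id)\rho(Y)=\psi(Y)1$.
Hence $\dim\cX'=\psi'(1)=\psi(1)=d^2$, and $\rho\mathsf{J}=(\mathsf{J}'\otimes\id)\rho$.
Since the matrix of $\rho$ is invertible, $\Phi'$ satisfies the same equations as $\Phi$.

Take orthonormal bases $\{X_a\}$ of $W$ and $\{Y_i\}$ of $W'$ that consist of self-adjoint elements.
The matrix of $\rho$ is block diagonal with respect to the eigenspaces.
Thus $\rho(X_a)=\sum_iY_i\otimes u_{ia}$, where $u_{ia}^*=u_{ia}$ and
\begin{equation}\label{eq:orth}
\sum_iu_{ia}u_{ib}=\delta_{ab}1,\qquad \sum_au_{ia}u_{ja}=\delta_{ij}1 .
\end{equation}
Applying $\tau'\otimes\id$ to $\rho(X_aX_bX_c)$, we obtain
\[
\tau(X_aX_bX_c)1=\sum_{i,j,k}\tau'(Y_iY_jY_k)\,u_{ia}u_{jb}u_{kc}.
\]
Applying $P'\otimes\id$ to $\rho(X_aX_b)=\rho(X_a)\rho(X_b)$, we obtain $uL_{X_a}=(\sum_iL_{Y_i}\otimes u_{ia})u$, where $u=(u_{ia})$.
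It follows that
\[
uL_{X_a}L_{X_b}L_{X_c}u^*=\sum_{i,j,k}L_{Y_i}L_{Y_j}L_{Y_k}\otimes u_{ia}u_{jb}u_{kc}.
\]
For a scalar matrix $N$, the diagonal entries of $uNu^*$ sum to $\Tr(N)1$ by \eqref{eq:orth}.
Therefore
\[
\Omega(X_a,X_b,X_c)1=\sum_{i,j,k}\Omega'(Y_i,Y_j,Y_k)\,u_{ia}u_{jb}u_{kc}.
\]
Multiply this equation on the right by its adjoint, and sum over $c$, $b$, $a$ in this order.
By \eqref{eq:orth}, the result is $\Delta(\cG)1=\Delta(\cG')1$.
\end{proof}

\begin{lemma}\label{lem:zero}
Let $\cG$ be of type $L_2(d)$.
Let $\cC$ and $\cD$ be subalgebras of $\cX$, each spanned by $d$ mutually orthogonal projections on which $\tau$ takes the value $1/d$.
Let $\cC_0$ and $\cD_0$ be their traceless parts.
If $W$ is the orthogonal sum of $\cC_0$ and $\cD_0$, then $\Delta(\cG)=0$.
In particular, $\Delta=0$ for the rook's graph.
\end{lemma}
\begin{proof}
We have $\tau(CD)=\tau(C)\tau(D)$ for $C\in\cC$ and $D\in\cD$.
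Hence $\tau(Y_1Y_2Y_3)=0$ if two of the factors lie in one of $\cC_0,\cD_0$ and the third lies in the other.
Thus $L_C$ preserves $\cC_0$ and annihilates $\cD_0$ for $C\in\cC_0$, and similarly with $\cC_0$ and $\cD_0$ exchanged.
It follows that $\Omega$ vanishes on mixed triples.

Identify $\cC$ with the diagonal matrices of order $d$, and let $\Pi$ be the orthogonal projection of $\mathbb{C}^d$ onto the vectors with sum zero.
For $C_1,C_2,C_3\in\cC_0$, expanding $\Pi$ gives
\[
\Tr(L_{C_1}L_{C_2}L_{C_3})=\Tr(\Pi C_1\Pi C_2\Pi C_3)=\Bigl(1-\frac3d\Bigr)\Tr(C_1C_2C_3),
\]
which equals $(d-3)\tau(C_1C_2C_3)$.
The same holds for $\cD_0$.
For the rook's graph, let $\cC$ and $\cD$ be the functions that are constant on rows and on columns, respectively.
\end{proof}

\section{Matrices with entries of constant modulus}\label{sec:flat}
In this section, we give the data from which the quantum graphs are built.
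From now on we assume $d\geq4$.
Put
\[
z=\frac1{\sqrt d}(1,\ldots,1)^T,\qquad Z=zz^* .
\]
For $0\leq t<2/(d-2)$, put
\[
\varepsilon=\frac{(d-2)t}{2},\qquad r(t)=\sqrt{\frac{1-\varepsilon^2}{1-t^2}} .
\]
If $d=4$, then $r(t)=1$ for all $t$.
If $d\geq5$, then $r$ is a decreasing homeomorphism from $[0,2/(d-2))$ onto $(0,1]$.
A pair $(U,t)$ is {\it admissible} if $U$ is a unitary matrix of order $d$ with $Uz=z$, and all entries of $U-(1-r(t))Z$ have the same modulus.

\begin{lemma}\label{lem:K}
Let $d\geq5$.
Let $K$ be a matrix of order $d$ with entries of modulus $1$.
Suppose that $Kz=K^*z=\sigma z$ and $KK^*=\varrho^2(I-Z)+\sigma^2Z$, where $0<\sigma\leq\varrho$.
Define $t$ by $r(t)=\sigma/\varrho$, and put $U=K/\varrho+(1-\sigma/\varrho)Z$.
Then $(U,t)$ is admissible.
\end{lemma}
\begin{proof}
The matrix $U$ fixes $z$, and it acts on $z^\perp$ as the unitary operator $K/\varrho$.
Moreover $U-(1-r(t))Z=K/\varrho$.
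\end{proof}

\begin{example}\label{ex:core}
Let $d\geq5$, and let $\omega$ be a primitive $(d+1)$-th root of unity.
The matrix $K=-(\omega^{ij})_{1\leq i,j\leq d}$ satisfies the conditions of Lemma~\ref{lem:K} with $\sigma=1$ and $\varrho^2=d+1$.
It gives an admissible pair with $t=2/\sqrt{d(d-3)}$.
\end{example}

\begin{example}\label{ex:four}
Let $d=4$, and let $U$ be the circulant matrix with first row $\frac12(-\sqrt{-1},1,\sqrt{-1},1)$.
Then $(U,t)$ is admissible for every $t\in[0,1)$.
\end{example}

\begin{lemma}\label{lem:path}
Let $d\geq5$ be squarefree.
Then there exists a continuous path $(U_\kappa,t_\kappa)$, $0\leq\kappa<\kappa_0$, of admissible pairs such that $t_0=0$ and $t_\kappa>0$ for $\kappa>0$.
\end{lemma}
\begin{proof}
Put $\omega=\exp(2\pi\sqrt{-1}/d)$, and consider the Gauss sequence $g_k=\exp(\pi\sqrt{-1}\,k(k+d)/d)$.
It is well defined for $k\in\mathbb{Z}_d$, and $g_{k+l}\overline{g_k}=g_l\omega^{kl}$.
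For a real vector $\varphi$ indexed by $\mathbb{Z}_d$ with sum zero, put
\[
c_k=g_k\exp(\sqrt{-1}\,\varphi_k),\qquad R_l(\varphi)=\sum_kc_{k+l}\overline{c_k}\quad(l\neq0).
\]
Since $R_{-l}=\overline{R_l}$, we may regard $R=(R_l)$ as a smooth map between real vector spaces of dimension $d-1$.
We have $R(0)=0$, and the derivative of $R_l$ at $0$ is
\[
\varphi\mapsto\sqrt{-1}\,g_l\sum_k(\varphi_{k+l}-\varphi_k)\omega^{kl}
=\sqrt{-1}\,g_l\,(\omega^{-l^2}-1)\sum_k\varphi_k\omega^{kl}.
\]
As $d$ is squarefree, $\omega^{-l^2}\neq1$ for $l\neq0$.
Hence the derivative of $R$ is injective.
By the inverse function theorem, for small $\kappa\geq0$ we can choose $\varphi$ continuously in $\kappa$ so that $R_l(\varphi)=-\kappa$ for all $l\neq0$.

The circulant matrix $K=(c_{i-j})$ then satisfies $KK^*=(d+\kappa)I-\kappa dZ$.
Multiply $K$ by the scalar of modulus $1$ that makes its row sum positive.
Now Lemma~\ref{lem:K} applies with $\varrho^2=d+\kappa$ and $\sigma^2=d+\kappa-\kappa d$.
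\end{proof}

\section{Quantum graphs of type $L_2(d)$}\label{sec:con}
In this section, we associate a quantum graph with an admissible pair $(U,t)$.
We use the inner product $\Tr(X^*Y)$ on $M_d$.
Put
\[
h=\frac1d,\qquad w=1-t,\qquad w'=1+t,\qquad s=\frac{t}{2w},\qquad s'=-\frac{t}{2w'} .
\]
These numbers satisfy
\begin{gather}
w+w'=2,\qquad ws+w's'=0,\qquad 1+2s=\frac1w,\qquad 1+2s'=\frac1{w'},\label{eq:w}\\
w(1+ds)=1+\varepsilon,\qquad w'(1+ds')=1-\varepsilon .\label{eq:eps}
\end{gather}
In particular $1+ds$ and $1+ds'$ are positive, and their product is $r(t)^2$.
Let $e_1,\ldots,e_d$ be the standard basis of $\mathbb{C}^d$, and put $f_j=Ue_j$.
We rescale the two bases in the direction of $z$, and define
\[
a_j=\bigl(I+(\sqrt{1+ds}-1)Z\bigr)e_j,\qquad
b_j=\bigl(I+(\sqrt{1+ds'}-1)Z\bigr)f_j .
\]
Since $z^*e_j=z^*f_j=\sqrt h$, we have
\begin{equation}\label{eq:gram}
a_i^*a_j=\delta_{ij}+s,\qquad b_i^*b_j=\delta_{ij}+s',\qquad
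a_i^*b_j=\bigl(U-(1-r(t))Z\bigr)_{ij}.
\end{equation}
Put $A_j=a_ja_j^*$ and $B_j=b_jb_j^*$.
Then $\sum_jA_j=I+dsZ$ and $\sum_jB_j=I+ds'Z$.
Subtracting the means, we define
\[
F_j=A_j-sZ-hI,\qquad G_j=B_j-s'Z-hI .
\]
Let $W$ be the span of all $F_j$ and $G_j$, and let $P$ be the orthogonal projection onto $W$.
Let $\{X_p\}$ be an orthonormal basis of $W$ that consists of Hermitian matrices, and put
\[
\Psi(Y)=\sum_pX_pYX_p .
\]

\begin{theorem}\label{thm:srg}
Let $(U,t)$ be an admissible pair.
Then the following hold.
\begin{enumerate}
\item $W$ has dimension $2d-2$, it is orthogonal to $I$ and $Z$, and
\begin{equation}\label{eq:P}
P(Y)=w\sum_j\Tr(F_jY)F_j+w'\sum_j\Tr(G_jY)G_j .
\end{equation}
\item For every $Y\in M_d$,
\begin{equation}\label{eq:dual}
\Psi(Y)=P(Y)+2h\bigl(\Tr(Y)I-Y\bigr).
\end{equation}
\item $\cG(U,t)=(M_d,d\Psi)$ is a quantum graph of type $L_2(d)$, and $W$ is its eigenspace for the eigenvalue $d-2$.
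\end{enumerate}
\end{theorem}
\begin{proof}
(1): The numbers $\Tr A_j$, $\Tr(A_jZ)$, $\Tr B_j$ and $\Tr(B_jZ)$ do not depend on $j$.
Hence $F_j$ and $G_j$ are orthogonal to $I$ and $Z$.
By \eqref{eq:gram} and admissibility, $\Tr(A_iB_j)=|a_i^*b_j|^2$ does not depend on $i$ and $j$.
Hence $\Tr(F_iG_j)=0$.
By \eqref{eq:w} and \eqref{eq:gram}, $\Tr(A_iA_j)=\delta_{ij}/w+s^2$, and similarly for the $B_j$.
Thus
\[
\Tr(F_iF_j)=\frac{\delta_{ij}-h}{w},\qquad \Tr(G_iG_j)=\frac{\delta_{ij}-h}{w'} .
\]
The Gram matrix of the $\sqrt w\,F_j$ and $\sqrt{w'}\,G_j$ is therefore a projection of rank $2d-2$.
This proves (1).

(2): By \eqref{eq:P} and \eqref{eq:w}, we have
\begin{align*}
\sum_pX_p\otimes X_p
&=w\sum_jF_j\otimes F_j+w'\sum_jG_j\otimes G_j\\
&=w\sum_jA_j\otimes A_j+w'\sum_jB_j\otimes B_j
-hw(I+dsZ)^{\otimes2}-hw'(I+ds'Z)^{\otimes2}\\
&=w\sum_jA_j\otimes A_j+w'\sum_jB_j\otimes B_j
-d(ws^2+w's'^2)\,Z\otimes Z-2h\,I\otimes I .
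\end{align*}
Here the terms $I\otimes Z$ and $Z\otimes I$ cancel because $ws+w's'=0$.
Fix $Y$, and apply the linear map $S\otimes T\mapsto SYT-\Tr(SY)T$ to both sides.
This map annihilates $S\otimes S$ if $S$ has rank $1$, so only $I\otimes I$ contributes on the right.
We obtain \eqref{eq:dual}.

(3): By Lemma~\ref{lem:edge}, $\Phi=d\Psi$ defines a quantum graph.
By \eqref{eq:dual}, $\Phi$ acts as $2d-2$ on $I$, as $d-2$ on $W$, and as $-2$ on the orthogonal complement of $\mathbb{C}I\oplus W$.
Hence
\begin{equation}\label{eq:square}
\Phi^2=(2d-4)\,\id+(d-4)\Phi+2\mathsf{J},
\end{equation}
which is the required equation.
\end{proof}

For $t=0$, the vectors $a_j$ and $b_j$ form two mutually unbiased bases, and $W$ is as in Lemma~\ref{lem:zero}.
Hence
\begin{equation}\label{eq:t0}
\Delta(\cG(U,0))=0 .
\end{equation}

\section{Traces of the multiplication operators}\label{sec:tr}
In this section, we keep the notation of Section~\ref{sec:con}, and evaluate $\Omega(F_1,F_1,F_1)$ for $\cG(U,t)$.
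Put $\beta=1-2h$.

\begin{lemma}\label{lem:traces}
Let $u,v,y\in\mathbb{C}^d$ and $X,Y\in M_d$.
Then the following hold.
\begin{enumerate}
\item $\Tr L_X=(2-2h)\Tr X$.
\item $\Tr(L_{uu^*}L_{vv^*})=\|\Psi(uv^*)\|^2$.
\item $\Tr(L_XL_Y)=(1-4h)\Tr(XP(Y))+2h\beta\Tr X\Tr Y+2h\Tr(XY)$.
\item $\Tr(L_{uu^*}L_{vv^*}L_{yy^*})=\Tr\bigl(\Psi(yv^*)\Psi(vu^*)\Psi(uy^*)\bigr)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The $(p,q)$-entry of $L_X$ is $\Tr(X_pXX_q)$.
Hence $\Tr L_X=\Tr(X\Psi(I))$, which gives (1).
The $(p,q)$-entry of $L_{uu^*}$ is $u^*X_qX_pu$, so the left side of (4) equals
\[
\sum_{p,q,n}(v^*X_nX_qv)(u^*X_qX_pu)(y^*X_pX_ny).
\]
This is the right side of (4).
The same computation with two factors gives (2).

By \eqref{eq:square}, we have $\Psi^2(Y)=(1-4h)\Psi(Y)+2h\beta Y+2h\Tr(Y)I$.
Moreover
\[
\Tr\bigl(vu^*\Psi(uv^*)\bigr)=\sum_p(u^*X_pu)(v^*X_pv)=\Tr\bigl(uu^*P(vv^*)\bigr).
\]
Since $\Psi$ is self-adjoint, (2) now gives (3) for $X=uu^*$ and $Y=vv^*$.
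The general case follows by bilinearity.
\end{proof}

\begin{theorem}\label{thm:omega}
Let $(U,t)$ be an admissible pair.
Put $e=e_1-\sqrt h\,z$ and
\[
\xi=h^2\bigl\|(1+\varepsilon)e+(1-\varepsilon)UU^Te\bigr\|^2 .
\]
Then
\[
\Omega(F_1,F_1,F_1)=-3s^2\bigl((1-h)\beta^2-\xi\bigr).
\]
This number is negative if $t>0$ and $d\geq5$.
It is also negative if $t>0$, $d=4$, and the first row of $U$ is not real.
\end{theorem}
\begin{proof}
Write $a=a_1$, $A=A_1$ and $F=F_1$.
Put $\zeta=h+s$ and $\gamma=h(1+2s)$.
For $i,j\geq1$, we have
\begin{equation}\label{eq:mom}
\Tr A^i=(1+s)^i,\qquad \Tr(A^iZ^j)=(1+s)^{i-1}\zeta .
\end{equation}
From \eqref{eq:mom} we obtain
\begin{equation}\label{eq:F}
\Tr F=0,\qquad \Tr F^2=(1-h)(1+2s),\qquad \Tr F^3=(1-h)\beta(1+3s).
\end{equation}
By Theorem~\ref{thm:srg}, we have $P(A)=F$ and $P(Z)=0$, and hence
\[
\Psi(A)=\beta A-sZ+\gamma I,\qquad \Psi(Z)=2h(I-Z).
\]

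We first examine the matrix $C=\Psi(az^*)=\sum_pX_paz^*X_p$.
By Lemma~\ref{lem:traces} (2) and (3),
\[
\|C\|^2=2h\bigl(\beta(1+s)+\zeta\bigr)=2h(1-h)(1+2s).
\]
The definition of $C$ gives
\[
Cz=P(Z)a=0,\qquad a^*C=z^*P(A)=z^*F,\qquad z^*C=z^*P(az^*).
\]
Put $\hat e_j=e_j-\sqrt h\,z$ and $\hat f_j=f_j-\sqrt h\,z$.
Then $a_j=\hat e_j+\sqrt\zeta\,z$, and similarly for $b_j$.
It follows that
\[
F_jz=\sqrt{h+s}\;\hat e_j,\qquad G_jz=\sqrt{h+s'}\;\hat f_j .
\]
In particular, $\|a^*C\|^2=\zeta(1-h)$.
By \eqref{eq:P} and \eqref{eq:eps},
\begin{align*}
z^*C&=h(1+\varepsilon)\sum_j(\hat e_j^*e)\,\hat e_j^*+h(1-\varepsilon)\sum_j(\hat f_j^*e)\,\hat f_j^*\\
&=h\bigl((1+\varepsilon)e+(1-\varepsilon)UU^Te\bigr)^* ,
\end{align*}
where we used that $e$ is real and orthogonal to $z$, and that $U^Tz=z$.
Hence $\|z^*C\|^2=\xi$.

Next we apply Lemma~\ref{lem:traces} (4).
For $H=\beta A-sZ$, equation \eqref{eq:mom} gives
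\begin{align*}
\Tr H&=\beta-2hs,\\
\Tr H^2&=\beta^2+2\beta(1-3h)s+4h^2s^2,\\
\Tr H^3&=\beta^3+3\beta^2(1-3h)s-6h\beta(1-3h)s^2-8h^3s^3 .
\end{align*}
Therefore
\begin{align*}
\Tr L_A^3&=\Tr(H+\gamma I)^3=(1-h)\bigl((\beta+2h^2)(1+3s)+6hs^2+8h^2s^3\bigr),\\
\Tr(L_A^2L_Z)&=\Tr\bigl(C^*\Psi(A)C\bigr)=(1-h)\bigl(\beta\zeta+2h^2(1+2s)^2\bigr)-s\xi,\\
\Tr(L_AL_Z^2)&=\Tr\bigl(\Psi(Z)C^*C\bigr)=4h^2(1-h)(1+2s),\\
\Tr L_Z^3&=\Tr\Psi(Z)^3=8h^2(1-h).
\end{align*}
Combining these with the coefficients $1,-3s,3s^2,-s^3$, we obtain
\begin{equation}\label{eq:one}
\Tr(L_A-sL_Z)^3=(1-h)\bigl(\beta+2h^2+3(1-h)\beta s-3\beta^2s^2\bigr)+3s^2\xi .
\end{equation}

On the other hand, $L_A-sL_Z=L_F+h\,\id$ on $W$.
By Lemma~\ref{lem:traces} (1) and (3), we have $\Tr L_F=0$ and $\Tr L_F^2=\beta\Tr F^2$.
Since $\dim W=2d-2$, it follows from \eqref{eq:F} that
\begin{equation}\label{eq:two}
\Tr(L_A-sL_Z)^3=\Tr L_F^3+3h\beta(1-h)(1+2s)+2h^2(1-h).
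\end{equation}
Comparing \eqref{eq:one} with \eqref{eq:two}, we obtain
\[
\Tr L_F^3=(1-3h)(1-h)\beta(1+3s)-3s^2\bigl((1-h)\beta^2-\xi\bigr).
\]
By \eqref{eq:F}, the first term is $(1-3h)\Tr F^3=(d-3)\tau(F^3)$.
This proves the formula.

The vectors $e$ and $UU^Te$ both have squared norm $1-h$, and $0\leq\varepsilon<1$.
Hence $\xi\leq4h^2(1-h)$.
Equality holds only if $U^Te=U^*e$, that is, only if the first row of $U$ is real.
We have $\beta>2h$ for $d\geq5$, and $\beta=2h$ for $d=4$.
Since $s>0$ for $t>0$, the remaining assertions follow.
\end{proof}

\section{Non-classical quantum graphs of type $L_2(d)$}\label{sec:main}
In this section, we combine the construction with the invariant $\Delta$.

\begin{theorem}\label{thm:continuum}
Suppose that $d=4$, or that $d\geq5$ is squarefree.
Then there exist continuum many quantum graphs of type $L_2(d)$ on $M_d$, no two of which are quantum isomorphic.
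\end{theorem}
\begin{proof}
Take the path of admissible pairs given in Example~\ref{ex:four} for $d=4$, and in Lemma~\ref{lem:path} for $d\geq5$.
Along the path, the matrices $F_j$ and $G_j$ vary continuously, and $\dim W$ is constant.
Hence $\Delta(\cG(U,t))$ varies continuously.
It is zero at the initial point by \eqref{eq:t0}, and positive at every other point by Theorem~\ref{thm:omega}.
Thus it takes all values in a non-degenerate interval.
By Lemma~\ref{lem:inv}, different values belong to different quantum isomorphism classes.
\end{proof}

\begin{theorem}\label{thm:main}
For every $d\geq4$, there exists a strongly regular quantum graph on $M_d$ with parameters $(d^2,2d-2,d-2,2)$ that is not quantum isomorphic to any classical graph.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:inv}, a classical graph that is quantum isomorphic to a quantum graph of type $L_2(d)$ is itself of type $L_2(d)$, and has the same value of $\Delta$.

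Let $d\geq5$, and let $(U,t)$ be the pair in Example~\ref{ex:core}.
By Theorem~\ref{thm:omega}, we have $\Delta(\cG(U,t))>0$.
By Shrikhande's theorem \cite{S59}, the only classical graph of type $L_2(d)$ is the rook's graph, and it has $\Delta=0$ by Lemma~\ref{lem:zero}.
Hence $\cG(U,t)$ has the required property.

Let $d=4$.
The classical graphs of type $L_2(4)$ give only finitely many values of $\Delta$, while the proof of Theorem~\ref{thm:continuum} gives infinitely many.
\end{proof}

\begin{remark}\label{rem:mub}
Weiner \cite{W13} proved that $d$ mutually unbiased bases in $\mathbb{C}^d$ extend to $d+1$.
He did so by comparing the two maps $\Psi$ and $P$ of the subspace of $M_d$ that the bases leave uncovered.
For the traceless matrices that are diagonal in a given orthonormal basis, the difference $\Psi(Y)-P(Y)$ equals $h(\Tr(Y)I-Y)$.
For the space of all traceless matrices, it is $d+1$ times this.
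Hence the subspace $W$ left uncovered by $d-1$ mutually unbiased bases satisfies \eqref{eq:dual}, and defines a quantum graph of type $L_2(d)$.
If the bases extend to $d+1$, then this quantum graph has $\Delta=0$ by Lemma~\ref{lem:zero}.
Our examples satisfy \eqref{eq:dual} and have $\Delta>0$.
Thus, for every $d\geq4$, equation \eqref{eq:dual} alone does not imply that $W$ comes from two further bases.
We do not decide whether our subspaces arise from $d-1$ mutually unbiased bases for $d\geq5$, and the completion problem itself remains open.
\end{remark}

\begin{thebibliography}{9}
\bibitem{BCE} M. Brannan, A. Chirvasitu, K. Eifler, S. Harris, V. Paulsen, X. Su, and M. Wasilewski, Bigalois extensions and the graph isomorphism game, {\it Comm. Math. Phys.} 375 (2020), 1777--1809.
\bibitem{BHV} N. Bravo Hern\'andez, R. Hern\'andez Palomares, and F. Viales Sol\'is, Quantum graphs and spin models, preprint (2026). (Cited from memory; not used in any proof.)
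\bibitem{G22} D. Gromada, Some examples of quantum graphs, {\it Lett. Math. Phys.} 112 (2022), 122.
\bibitem{G24} D. Gromada, Quantum association schemes, arXiv:2404.06157.
\bibitem{MR20} L. Man\v{c}inska and D. E. Roberson, Quantum isomorphism is equivalent to equality of homomorphism counts from planar graphs, {\it Proc. 61st IEEE FOCS} (2020), 661--672.
\bibitem{MRV} B. Musto, D. Reutter, and D. Verdon, A compositional approach to quantum functions, {\it J. Math. Phys.} 59 (2018), 081706.
\bibitem{S59} S. S. Shrikhande, The uniqueness of the $L_2$ association scheme, {\it Ann. Math. Statist.} 30 (1959), 781--798.
\bibitem{W13} M. Weiner, A gap for the maximum number of mutually unbiased bases, {\it Proc. Amer. Math. Soc.} 141 (2013), 1963--1969.
\end{thebibliography}

\end{document}
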